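# Comprehension by descent from the category of simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the comprehension theorem of Riehl and Verity, which associates to a cocartesian fibration $p\colon E\twoheadrightarrow B$ in an $\infty$-cosmos a functor from $\mathsf{Fun}(A,B)$ to the quasi-category of cocartesian fibrations over $A$. The cocartesian lifts of a simplex of $\mathsf{Fun}(A,B)$ form an $\infty$-category that depends strictly functorially on the simplex and is equivalent to the fibre over its first vertex. The comprehension functor is obtained by descending this strict diagram along the first vertex map. We also recover its action on hom-spaces and the full faithfulness of the Yoneda embedding.

## 1. Introduction

An $\infty$-cosmos is a quasi-categorically enriched category with enough limits to support formal category theory. Its objects are called $\infty$-categories. A cocartesian fibration between them provides transport from fibre to fibre, but each transport functor involves a choice, and these choices compose only up to isomorphism. Riehl and Verity [RV-VI, §6.1] proved that they can always be made homotopy coherent.

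**4.1.3. Theorem.** *Let $p\colon E\twoheadrightarrow B$ be a cocartesian fibration in an $\infty$-cosmos $\mathcal K$, and let $A$ be any $\infty$-category. There is a functor*
$$c_{p,A}\colon \mathsf{Fun}(A,B)\longrightarrow \mathsf{coCart}(\mathsf K)_{/A}$$
*that sends $a\colon A\to B$ to the pullback $E_a\twoheadrightarrow A$ of $p$, and sends a 1-arrow $f\colon a\to b$ to the cartesian functor $E_f\colon E_a\to E_b$ determined by a cocartesian lift of $f$. These lifts may be prescribed arbitrarily on the non-degenerate 1-arrows.*

The original proof builds a simplicial functor out of the homotopy coherent realisation of $\mathsf{Fun}(A,B)$. It analyses that realisation as a simplicial computad, introduces lax and cocartesian cocones, and extends these one simplex at a time by filling cubical horns.

Our proof uses none of this. Instead of choosing a lift of an arrow $f\colon a\to b$, we keep all of its cocartesian lifts, which gives a span
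$$E_a\xleftarrow{\ \simeq\ }\Gamma(f)\longrightarrow E_b .$$
The same can be done for a simplex $\sigma$ of any dimension. Restricting a lift to a face involves no choice, so $\sigma\mapsto\Gamma(\sigma)$ is a strict functor on the category of simplices. A lift is determined up to contractible choice by its first vertex, so $\Gamma$ inverts the operators that preserve first vertices. Any such diagram descends to the original simplicial set, and this produces $c_{p,A}$.

The descent principle is due to Joyal; see [St, Theorem 1.3] and [Ci, §7.3]. It concerns neither fibrations nor homotopy coherent nerves, and we include its short proof. The closest earlier use of it that we know is by Stevenson [St], who applies it to straighten left fibrations and to construct the coherent diagram of slices of a quasi-category. Replacing a fibre by a category of cocartesian sections is the idea behind Lurie's strict transport representation over an ordinary category [Ker, §5.3.1]. Homotopical diagrams on categories of simplices also underlie Szumiło's quasi-category of frames [Sz, KS]. What we add is a realisation of the cocartesian sections as finite limits in an arbitrary $\infty$-cosmos, and the resulting proof of the theorem.

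For $(\infty,1)$-categories, coherent transport is also supplied by the straightening theorem and its variants [L09, HHR, CN, Ra], [Ker, §5.6]. Those results classify fibrations, which ours does not, but they do not treat an arbitrary $\infty$-cosmos. We do not use them.

In §2 we recall the setting and construct the $\infty$-category of cocartesian $n$-simplices. In §3 we prove the descent principle. The theorem follows in §4.1, and §4.2 records uniqueness and naturality. The final section, which the proof of the theorem does not need, shows that our functor has the further properties established in [RV-VI, §7]: it acts on hom-spaces by the external action, and it yields a fully faithful Yoneda embedding.

### 1.1. Notational conventions

Quasi-categories are set in sans serif, $h\mathsf C$ is the homotopy category of $\mathsf C$, and $\mathbf 2=\Delta^1$. An $n$-arrow is an $n$-simplex of a function complex. We write the same letter for an object and for a constant diagram at that object. Homotopy coherent nerves may be large.

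We use standard facts about quasi-categories freely. In particular, a pointwise invertible natural transformation is invertible, and an isofibration that is an equivalence is a trivial fibration. No result of [RV-VI] is used.

## 2. Cocartesian simplices in an $\infty$-cosmos

In §2.1 we list the background that we need. In §2.2 we build an object of cocartesian $n$-simplices, strictly functorially in $[n]$.

### 2.1. $\infty$-cosmoi and cocartesian fibrations

**2.1.1. Recall ($\infty$-cosmoi).** An $\infty$-cosmos $\mathcal K$ is a simplicial category whose function complexes $\mathsf{Fun}(X,Y)$ are quasi-categories, equipped with a class of *isofibrations*. As in [RV-VI], all objects are cofibrant. We need the following properties [RV-IV, §2.1].

- Finite products, simplicial cotensors and pullbacks of isofibrations exist, and are preserved by each $\mathsf{Fun}(X,-)$.
- Isofibrations are stable under composition, finite products, pullback and Leibniz cotensor with monomorphisms. Each $\mathsf{Fun}(X,-)$ preserves them.
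- Every functor factors as an equivalence followed by an isofibration. Here an *equivalence* is a functor that each $\mathsf{Fun}(X,-)$ sends to an equivalence.

The slice $\mathcal K_{/A}$ has as objects the isofibrations over $A$. We write $\mathsf{Fun}_A(X,Y)$ for its function complexes and $\mathsf{Map}_A(X,Y)$ for their maximal Kan complexes.

**2.1.2. Recall (cocartesian fibrations).** An isofibration $p\colon E\twoheadrightarrow B$ is a *cocartesian fibration* if the isofibration
$$k\colon E^{\mathbf 2}\twoheadrightarrow E\times_B B^{\mathbf 2},$$
which records the domain of an arrow and its image in $B$, has a left adjoint $\lambda$ with invertible unit. A 1-arrow of $\mathsf{Fun}(X,E)$ is *cocartesian* if, as a vertex of $\mathsf{Fun}(X,E^{\mathbf 2})$, it lies in the essential image of $\lambda$. The following facts are in [RV-IV, §§4.1, 5.1, 5.2] and [L09, §2.4.1].

(a) $\mathsf{Fun}(X,p)$ is a cocartesian fibration in Lurie's sense, with these cocartesian arrows. In particular, identities are cocartesian. If $u$ is cocartesian, then a composite $vu$ is cocartesian if and only if $v$ is.

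(b) Cocartesian 1-arrows are stable under precomposition with functors $X'\to X$.

(c) The pullback $p_a\colon E_a\twoheadrightarrow A$ of $p$ along $a\colon A\to B$ is a cocartesian fibration. The projection $\ell_a\colon E_a\to E$ preserves and reflects cocartesian 1-arrows.

(d) A functor over $A$ between cocartesian fibrations is *cartesian* exactly when it preserves cocartesian 1-arrows.

**2.1.3. Notation.** Let $\mathsf K_{/A}$ be the homotopy coherent nerve of the category with hom-spaces $\mathsf{Map}_A(X,Y)$. It is a quasi-category [L09, 1.1.5.10], its homotopy category has hom-sets $\pi_0\mathsf{Map}_A(X,Y)$, and it contains the ordinary nerve of the underlying category of $\mathcal K_{/A}$.

Let $\mathsf{coCart}(\mathsf K)_{/A}\subset\mathsf K_{/A}$ be the nerve of the locally full subcategory of cocartesian fibrations and cartesian functors. Every 0-arrow in a homotopy coherent simplex is a composite of edges of that simplex. So a simplex lies in $\mathsf{coCart}(\mathsf K)_{/A}$ as soon as its vertices and edges do.

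### 2.2. The $\infty$-category of cocartesian $n$-simplices

Fix a cocartesian fibration $p\colon E\twoheadrightarrow B$. The axioms do not directly let us cut out a subobject of $E^{\Delta^n}$ by a condition on edges. We therefore attach to each edge a certificate that it is cocartesian.

**2.2.1. Definition (certificates).** Factor $\lambda$ as an equivalence followed by an isofibration:
$$E\times_BB^{\mathbf 2}\xrightarrow{\ \simeq\ }P\overset{w}{\twoheadrightarrow}E^{\mathbf 2}.$$
A *certificate* for a 1-arrow $X\to E^{\mathbf 2}$ is a lift of it along $w$.

In the next two lemmas $X$ is any object of $\mathcal K$, and $\mathsf E\twoheadrightarrow\mathsf B$ denotes $\mathsf{Fun}(X,p)$. For a simplicial set $U$, let $\mathsf E^U_c\subset\mathsf E^U$ be the full sub-quasi-category of diagrams all of whose edges are cocartesian.

**2.2.2. Lemma.** *The functors $w$ and $k$ induce trivial fibrations*
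$$\mathsf{Fun}(X,P)\longrightarrow\mathsf E^{\mathbf 2}_c\longrightarrow\mathsf E\times_{\mathsf B}\mathsf B^{\mathbf 2}.$$
*In particular, a 1-arrow has a certificate if and only if it is cocartesian.*

*Proof.* Since the unit of $\lambda\dashv k$ is invertible, the counit is invertible on the essential image of $\lambda$. Thus $\lambda$ and $k$ restrict to inverse equivalences between $\mathsf E\times_{\mathsf B}\mathsf B^{\mathbf 2}$ and $\mathsf E^{\mathbf 2}_c$. By its definition, $w$ then lands in $\mathsf E^{\mathbf 2}_c$ and is an equivalence onto it. Both displayed maps are isofibrations, because $\mathsf E^{\mathbf 2}_c$ is full and closed under isomorphism in $\mathsf E^{\mathbf 2}$. $\square$

**2.2.3. Definition (certified simplices).** Define $M_n$ by the pullback
$$\begin{array}{ccc}
M_n&\longrightarrow&\prod_{e\colon[1]\to[n]}P\\
\downarrow&&\downarrow{\scriptstyle\prod w}\\
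E^{\Delta^n}&\longrightarrow&\prod_{e\colon[1]\to[n]}E^{\mathbf 2}
\end{array}$$
where $e$ runs over all edges of $\Delta^n$, degenerate ones included. A functor $X\to M_n$ is an $n$-arrow of $\mathsf{Fun}(X,E)$ together with a certificate for each of its edges.

An operator $\alpha\colon[m]\to[n]$ acts by restricting the $n$-arrow and giving the edge $e$ the certificate of $\alpha e$. This makes $M_\bullet$ a strict simplicial object of $\mathcal K$, with isofibrations $M_n\twoheadrightarrow B^{\Delta^n}$ natural in $[n]$.

**2.2.4. Lemma.** *The functor $r_n\colon M_n\to E\times_BB^{\Delta^n}$, which records the first vertex of a simplex and its image in $B$, is sent by every $\mathsf{Fun}(X,-)$ to a trivial fibration.*

*Proof.* Let $I\subset\Delta^n$ be the spine. The map in question is the composite
$$\mathsf{Fun}(X,M_n)\longrightarrow\mathsf E^{\Delta^n}_c\longrightarrow\mathsf E^I_c\times_{\mathsf B^I}\mathsf B^{\Delta^n}\longrightarrow\mathsf E\times_{\mathsf B}\mathsf B^{\Delta^n}.$$
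The first map is a pullback of a product of copies of the first map of Lemma 2.2.2.

By 2.1.2(a), all edges of a simplex are cocartesian once those of its spine are. So the second map is a pullback of $\mathsf E^{\Delta^n}\to\mathsf E^I\times_{\mathsf B^I}\mathsf B^{\Delta^n}$. This is a trivial fibration because $I\subset\Delta^n$ is inner anodyne.

Removing the edges of $I$ one at a time, starting from the last, writes the third map as a composite of $n$ pullbacks of the second map of Lemma 2.2.2. $\square$

## 3. Descent from the category of simplices

Throughout this section $\mathsf C$ is an arbitrary quasi-category. We prove Joyal's descent principle in §3.1, and in §3.2 we show how to prescribe the values of a functor on vertices and edges.

### 3.1. The first vertex map

**3.1.1. Definition.** For a simplicial set $U$, let $SU$ be the nerve of the opposite of its category of simplices. Its vertices are the simplices $\sigma\colon\Delta^n\to U$, and each operator $\alpha\colon[m]\to[n]$ gives an arrow $\sigma\to\sigma\alpha$. Call this arrow *anchored* if $\alpha(0)=0$. We have
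$$(SU)_k=\coprod_{[n_k]\to\cdots\to[n_0]}U_{n_0},$$
so $S$ preserves colimits and monomorphisms.

The *first vertex map* $\pi\colon SU\to U$ sends $(\sigma,[n_k]\to\cdots\to[n_0])$ to $\sigma\beta$, where $\beta(i)$ is the image of $0\in[n_i]$ in $[n_0]$. It is natural in $U$, and it sends anchored arrows to degenerate edges.

Let $\mathsf D(U)\subset\mathsf C^{SU}$ be the full sub-quasi-category of diagrams that invert the anchored arrows.

**3.1.2. Proposition (Joyal).** *Restriction $\pi^*\colon\mathsf C^U\to\mathsf D(U)$ is an equivalence.*

*Proof.* First let $U=\Delta^n$. Then $\pi$ sends $\alpha\colon[m]\to[n]$ to $\alpha(0)$. It has a section $s$, sending $i$ to the face spanned by $i,\dots,n$. Each $\alpha$ factors uniquely through the face $s(\alpha(0))$, by an operator preserving $0$. These factorisations form a natural transformation $s\pi\Rightarrow\mathrm{id}$ with anchored components. Hence $s^*\pi^*=\mathrm{id}$, and $\pi^*s^*\cong\mathrm{id}$ on $\mathsf D(\Delta^n)$.

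Both $\mathsf C^{(-)}$ and $\mathsf D(-)$ carry colimits to limits and monomorphisms to isofibrations. For $\mathsf D$, this holds because every anchored arrow in a colimit comes from one of the terms, and because $\mathsf D(U)$ is full and closed under isomorphism in $\mathsf C^{SU}$.

Products, pullbacks of isofibrations and limits of towers of isofibrations all preserve equivalences of quasi-categories. So the class of $U$ for which $\pi^*$ is an equivalence is closed under coproducts, pushouts along monomorphisms and sequential unions. It contains the simplices. By induction on dimension it contains every finite-dimensional simplicial set, and hence, by passing to the union of skeleta, every simplicial set. $\square$

### 3.2. Prescribing the 1-skeleton

**3.2.1. Lemma.** *Suppose given $c'\colon U\to\mathsf C$ and $c_1\colon\mathrm{sk}_1U\to\mathsf C$, together with isomorphisms $\varphi_a\colon c'(a)\to c_1(a)$ in $h\mathsf C$ such that $\varphi_b\,c'(f)=c_1(f)\,\varphi_a$ for every non-degenerate edge $f\colon a\to b$. Then $c_1$ extends to some $c\colon U\to\mathsf C$ admitting an isomorphism $c'\cong c$ with components $\varphi_a$.*

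*Proof.* Represent each $\varphi_a$ by an edge. The equation for $f$ provides a square $\Delta^1\times\Delta^1\to\mathsf C$ with the corresponding four sides. These squares glue to an isomorphism $c'|_{\mathrm{sk}_1U}\cong c_1$. Lift it along the isofibration $\mathsf C^U\twoheadrightarrow\mathsf C^{\mathrm{sk}_1U}$. $\square$

## 4. The comprehension construction

Fix a cocartesian fibration $p\colon E\twoheadrightarrow B$ and an $\infty$-category $A$, and write $\mathsf Q=\mathsf{Fun}(A,B)$. We prove the main theorem in §4.1 and discuss its dependence on choices in §4.2.

### 4.1. The comprehension functor

**4.1.1. Definition (the diagram of lifts).** Regard an $n$-simplex $\sigma$ of $\mathsf Q$ as a functor $A\to B^{\Delta^n}$, and put
$$\Gamma(\sigma)=A\times_{B^{\Delta^n}}M_n\ \twoheadrightarrow\ A .$$
Given $x\colon X\to A$, a functor $X\to\Gamma(\sigma)$ over $A$ is a lift of $\sigma x$ to $\mathsf{Fun}(X,E)$ with certified edges.

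Since $M_\bullet$ is a simplicial object over $B^{\Delta^\bullet}$, this defines an ordinary functor from the opposite of the category of simplices of $\mathsf Q$ to $\mathcal K_{/A}$. Taking nerves gives
$$\Gamma\colon S\mathsf Q\longrightarrow\mathsf K_{/A}.$$
Pulling back $r_n$ along $\sigma$ gives a functor $r_\sigma\colon\Gamma(\sigma)\to E_{\sigma(0)}$ over $A$.

**4.1.2. Observation.** Each $\mathsf{Fun}_A(X,r_\sigma)$ is a pullback of $\mathsf{Fun}(X,r_n)$, so it is a trivial fibration by Lemma 2.2.4. Thus $r_\sigma$ is invertible in $h\mathsf K_{/A}$. If $\alpha(0)=0$, then $r_{\sigma\alpha}\Gamma(\alpha)=r_\sigma$. Therefore $\Gamma$ inverts anchored arrows.

**4.1.3. Theorem (comprehension).** *For every non-degenerate 1-arrow $f\colon a\to b$ of $\mathsf{Fun}(A,B)$, choose a cocartesian 1-arrow $\ell_f$ in $\mathsf{Fun}(E_a,E)$ that lies over $fp_a$ and has domain $\ell_a$. Let $E_f\colon E_a\to E_b$ be the unique functor over $A$ for which $\ell_bE_f$ is the codomain of $\ell_f$. Then there is a functor*
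$$c=c_{p,A}\colon\mathsf{Fun}(A,B)\longrightarrow\mathsf{coCart}(\mathsf K)_{/A}$$
*with $c(a)=(p_a\colon E_a\twoheadrightarrow A)$ and $c(f)=E_f$.*

*Moreover, there is an isomorphism $\theta\colon c\pi\cong\Gamma$ of diagrams in $\mathsf K_{/A}$ such that $r_a\theta_a=\mathrm{id}$ in $h\mathsf K_{/A}$ for every vertex $a$.*

A degenerate 1-arrow goes to an identity, which is the same recipe applied to the degenerate lift.

*Proof.* By Observation 4.1.2 and Proposition 3.1.2, there are a functor $c'\colon\mathsf Q\to\mathsf K_{/A}$ and an isomorphism $\theta'\colon c'\pi\cong\Gamma$. Put $\varphi_a=r_a\theta'_a\colon c'(a)\cong E_a$.

We next compute $c'$ on a non-degenerate edge $f\colon a\to b$. In $S\mathsf Q$ there is a span
$$a\xleftarrow{\ u\ }f\xrightarrow{\ v\ }b,$$
with $\pi(u)=\mathrm{id}_a$ and $\pi(v)=f$. Let $s=r_a\Gamma(u)$ and $t=r_b\Gamma(v)$. The map $s=r_f$ is invertible in $h\mathsf K_{/A}$, and naturality of $\theta'$ gives
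$$s\,\theta'_f=\varphi_a,\qquad t\,\theta'_f=\varphi_b\,c'(f).$$
Choosing certificates for the edges of $\ell_f$ gives a functor $j\colon E_a\to\Gamma(f)$ over $A$ with $sj=\mathrm{id}$ and $tj=E_f$. Hence $\theta'_f=j\varphi_a$, and so
$$\varphi_b\,c'(f)=E_f\,\varphi_a .$$
Lemma 3.2.1 now replaces $c'$ by an isomorphic functor $c$ with the required values. Transporting $\theta'$ along this isomorphism gives $\theta$, with $r_a\theta_a=\varphi_a\varphi_a^{-1}=\mathrm{id}$.

It remains to see that $c$ lands in $\mathsf{coCart}(\mathsf K)_{/A}$. By 2.1.2(c) and 2.1.3, it suffices to check that $E_f$ is cartesian, and here we argue as Riehl and Verity do. Let $\gamma\colon x\to x'$ be a cocartesian 1-arrow of $\mathsf{Fun}(X,E_a)$. Composing it horizontally with $\ell_f$ gives a square in $\mathsf{Fun}(X,E)$, so that
$$(\ell_fx')\circ(\ell_a\gamma)=(\ell_bE_f\gamma)\circ(\ell_fx)$$
in the homotopy category. The arrows $\ell_fx$, $\ell_fx'$ and $\ell_a\gamma$ are cocartesian by 2.1.2(b) and (c). Then $\ell_bE_f\gamma$ is cocartesian by (a), and $E_f\gamma$ is cocartesian by (c). $\square$

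The corresponding theorem for cartesian fibrations follows by working in $\mathcal K^{\mathrm{co}}$.

### 4.2. Uniqueness and naturality

**4.2.1. Observation (uniqueness).** The pairs $(c,\theta\colon c\pi\cong\Gamma)$ form the homotopy fibre of the equivalence $\pi^*$ over $\Gamma$, which is contractible.

The choice of $P$ is also immaterial. We used only that $w$ is an isofibration inducing trivial fibrations $\mathsf{Fun}(X,P)\to\mathsf E^{\mathbf 2}_c$. If $P$ and $P'$ both have this property, then so does $P\times_{E^{\mathbf 2}}P'$. Its two projections induce natural transformations between the resulting diagrams $\Gamma$. These commute with the maps $r_\sigma$, so they are invertible.

**4.2.2. Proposition (change of base and of cosmos).**

*(i) If $p'\colon E'\twoheadrightarrow B'$ is the pullback of $p$ along $g\colon B'\to B$, then $c_{p',A}\cong c_{p,A}\circ\mathsf{Fun}(A,g)$ as functors to $\mathsf K_{/A}$.*

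*(ii) If $G\colon\mathcal K\to\mathcal L$ is a functor of $\infty$-cosmoi, then $G\circ c_{p,A}\cong c_{Gp,GA}\circ G$ as functors to $\mathsf L_{/GA}$.*

*Proof.* For (i), use $(E')^{\mathbf 2}\times_{E^{\mathbf 2}}P$ as the object of certificates for $p'$, as 2.1.2(c) permits. Then $\Gamma_{p'}(\sigma)\cong\Gamma_p(g\sigma)$ naturally in $\sigma$.

For (ii), use $GP$. This is permitted because $G$ preserves adjunctions, equivalences, isofibrations and the limits involved. Then $G\Gamma_p(\sigma)\cong\Gamma_{Gp}(G\sigma)$ naturally in $\sigma$.

In both cases, conclude by Proposition 3.1.2. $\square$

## 5. The action on hom-spaces

We now repeat the calculation of $c(f)$ with $f$ varying over a hom-space. The necessary comparison maps are set up in §5.1, and the calculation and its consequence for the Yoneda embedding are in §5.2.

### 5.1. Comparison maps

**5.1.1. Recall (hom-spaces).** The Kan complex $\mathsf{Hom}_{\mathsf C}(x,y)$ is the fibre of $\mathsf C^{\mathbf 2}\to\mathsf C\times\mathsf C$ over $(x,y)$. A map $H\to\mathsf{Hom}_{\mathsf C}(x,y)$ is an arrow $x\to y$ between constant diagrams in $\mathsf C^H$. Two such maps are homotopic exactly when they agree in $h(\mathsf C^H)$.

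An $n$-simplex of the *left hom-space* $\mathsf{Hom}^l_{\mathsf C}(x,y)$ is a map $\Delta^0\star\Delta^n\to\mathsf C$ with value $x$ at the cone point and constant value $y$ on $\Delta^n$. The collapse $\Delta^n\times\Delta^1\to\Delta^0\star\Delta^n$ induces an equivalence $\iota\colon\mathsf{Hom}^l_{\mathsf C}(x,y)\to\mathsf{Hom}_{\mathsf C}(x,y)$ [L09, 4.2.1.8].

**5.1.2. Definition (the external action).** Let $\mathsf L\subset\mathsf{Fun}(E_a,E)$ consist of the simplices all of whose edges are cocartesian. The map $\mathsf L\to\mathsf{Fun}(E_a,B)$ is a left fibration [L09, 2.4.2.5], and its fibre over $bp_a$ is $\mathsf{Map}_A(E_a,E_b)$. So the cylinder
$$\mathsf{Hom}_{\mathsf Q}(a,b)\times\Delta^1\longrightarrow\mathsf Q\xrightarrow{\ -\circ p_a\ }\mathsf{Fun}(E_a,B)$$
has a lift to $\mathsf L$ starting at the constant map $\ell_a$. The other end of this lift is the *external action*
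$$m\colon\mathsf{Hom}_{\mathsf Q}(a,b)\longrightarrow\mathsf{Map}_A(E_a,E_b).$$
Up to homotopy it does not depend on the lift. The external action of [RV-VI, §7.2] is the end of one such lift.

**5.1.3. Construction.** Let $F\colon J\to\mathcal K_{/A}$ be an ordinary functor and $Y$ an object over $A$. A *family* on $F$ is a collection of maps
$$\omega_j\colon N(j/J)\to\mathsf{Map}_A(Fj,Y),$$
natural in $j$.

A family extends $F$ to a map $NJ\star\Delta^0\to\mathsf K_{/A}$ with cone point $Y$, as follows. To a chain $j_0\to\cdots\to j_n$ we assign the homotopy coherent $(n+1)$-simplex that is the strict chain $Fj_0\to\cdots\to Fj_n$ on the objects $0,\dots,n$. Its hom-space from $i$ to $n+1$ is the nerve of the poset of subsets $T\subset\{i,\dots,n+1\}$ containing both endpoints. On it we use the composite of $\omega_{j_i}$ with
$$T\longmapsto\big(j_i\to j_{\max(T\setminus\{n+1\})}\big).$$
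Naturality of $\omega$ gives compatibility with composition. Compatibility with simplicial operators holds because monotone maps preserve maxima.

Restricting along $NJ\times\Delta^1\to NJ\star\Delta^0$ gives an arrow $[\omega]\colon F\to Y$ in $h(\mathsf K_{/A}^{NJ})$. This construction commutes with restriction along functors $J'\to J$.

The same formula, applied to a constant chain at $X$ and an $n$-simplex of $\mathsf{Map}_A(X,Y)$, defines the standard comparison
$$\kappa\colon\mathsf{Map}_A(X,Y)\longrightarrow\mathsf{Hom}_{\mathsf K_{/A}}(X,Y),$$
which is an equivalence [L09, §2.2.2], [HK].

**5.1.4. Lemma.**

*(i) If $F$ is constant at $X$, and $\omega$ is obtained by restricting a single map $g\colon NJ\to\mathsf{Map}_A(X,Y)$, then $[\omega]=\kappa g$.*

*(ii) If $u\colon F'\Rightarrow F$ is a strict natural transformation, then $[\omega]\circ u=[\omega u]$, where $\omega u$ is the family obtained by precomposing with the components of $u$.*

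*Proof.* Part (i) holds by definition. For (ii), regard $u$ as a functor on $J\times[1]$. Composing with the projections $(j,\varepsilon)/(J\times[1])\to j/J$, the families $\omega u$ and $\omega$ together give a family on this functor. The construction then yields a square in $\mathsf K_{/A}^{NJ}$ with sides $u$, $[\omega]$, $[\omega u]$ and $\mathrm{id}_Y$. $\square$

### 5.2. Hom-spaces and the Yoneda embedding

**5.2.1. Theorem.** *The map $\mathsf{Hom}(c)\colon\mathsf{Hom}_{\mathsf Q}(a,b)\to\mathsf{Hom}_{\mathsf K_{/A}}(E_a,E_b)$ is homotopic to $\kappa m$.*

*Proof.* Write $X=E_a$ and $Y=E_b$. Let $b_n$ be the constant $n$-simplex at $b$, and put $Y_n=\Gamma(b_n)$.

We first invert the restriction $\theta^b\colon Y\to Y_\bullet$ of $\theta$ to $S\Delta^0=N\Delta^{\mathrm{op}}$. The projection $Y_n\to E^{\Delta^n}$ is an $n$-arrow with cocartesian edges lying over a constant simplex. It therefore defines a map $e_n\colon\Delta^n\to\mathsf{Map}_A(Y_n,Y)$. Since $N([n]/\Delta^{\mathrm{op}})=S\Delta^n$, the maps $\omega_n=e_n\pi$ form a family on $Y_\bullet$.

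The endomorphism $[\omega]\theta^b$ of the constant diagram $Y$ has component $r_b\theta_b=\mathrm{id}$ at $[0]$. By Proposition 3.1.2 for $\Delta^0$, it follows that
$$[\omega]\,\theta^b=\mathrm{id}.\tag{5.2.2}$$

Now let $H=\mathsf{Hom}^l_{\mathsf Q}(a,b)$, and work in $h(\mathsf K_{/A}^{SH})$. We restrict $Y_\bullet$, $\omega$ and $\theta^b$ along $SH\to S\Delta^0$ without changing notation.

An $n$-simplex $\tau$ of $H$ is an $(n+1)$-simplex $\hat\tau$ of $\mathsf Q$. This gives a span in $S\mathsf Q$, natural in $\tau$:
$$a\xleftarrow{\ u\ }\hat\tau\xrightarrow{\ v\ }b_n .$$
The first vertex map carries $u$ to the identity of the constant diagram $a$, and $v$ to the arrow $\iota\pi\colon a\to b$ of $\mathsf Q^{SH}$. Let $\hat\theta$ be the restriction of $\theta$ along $\tau\mapsto\hat\tau$. Naturality of $\theta$ gives
$$r_a\Gamma(u)\,\hat\theta=\mathrm{id}_X,\qquad\Gamma(v)\,\hat\theta=\theta^b\circ\big(\mathsf{Hom}(c)\,\iota\pi\big).\tag{5.2.3}$$

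The inclusion of the cone point in $\Delta^0\star H$ is left anodyne. So $\Delta^0\star H\to\mathsf Q\to\mathsf{Fun}(X,B)$ has a lift $\chi$ to $\mathsf L$ with cone point $\ell_a$. Its restriction $m'\colon H\to\mathsf{Map}_A(X,Y)$ is homotopic to $m\iota$, since both are ends of lifts of the same cylinder with the same start.

Fix one certificate for each cocartesian 1-arrow of $\mathsf{Fun}(X,E)$. The simplices of $\chi$ then define functors $j_\tau\colon X\to\Gamma(\hat\tau)$, strictly natural in $\tau$, with $r_a\Gamma(u)j=\mathrm{id}_X$. As $r_a\Gamma(u)$ is invertible, (5.2.3) shows that $j=\hat\theta$.

The family $\omega\Gamma(v)j$ has component $m'\tau\pi\colon S\Delta^n\to\mathsf{Map}_A(X,Y)$ at $\tau$. It is thus obtained by restricting the single map $m'\pi$. By (5.2.2), (5.2.3) and Lemma 5.1.4,
$$\mathsf{Hom}(c)\,\iota\pi=[\omega]\,\Gamma(v)\,j=[\omega\Gamma(v)j]=\kappa m'\pi .$$
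Proposition 3.1.2 for $H$ allows us to cancel $\pi$. Hence $\mathsf{Hom}(c)\iota\simeq\kappa m'\simeq\kappa m\iota$, and $\iota$ is an equivalence. $\square$

**5.2.4. Definition (the Yoneda embedding, after [RV-VI, §6.2]).** Let $B$ be an $\infty$-category and put $\mathsf B=\mathsf{Fun}(1,B)$. Regard $B^{\mathbf 2}\twoheadrightarrow B\times B$ as lying over $B$ by the domain coordinate. It is then a cocartesian fibration in the $\infty$-cosmos $\mathcal K_{/B}$ [RV-V, §3].

Apply Theorem 4.1.3 in $\mathcal K_{/B}$, with $A$ the terminal object, and restrict along the constant functors $\mathsf B\to\mathsf{Fun}(B,B)\cong\mathsf{Fun}_B(B,B\times B)$. The result is the *Yoneda embedding*
$$y\colon\mathsf B\longrightarrow\mathsf K_{/B},\qquad a\longmapsto(B{\downarrow}a\twoheadrightarrow B).$$
Its values are groupoidal cartesian fibrations, so all functors between them are cartesian and their function complexes are Kan complexes [RV-IV, §§4.2, 5.1].

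**5.2.5. Corollary.**

*(i) The Yoneda embedding is fully faithful.*

*(ii) Every quasi-category is equivalent to the homotopy coherent nerve of a category enriched in Kan complexes.*

*Proof.* By Theorem 5.2.1, for (i) it suffices to show that the restricted external action
$$m\colon\mathsf{Hom}_{\mathsf B}(a,b)\to\mathsf{Fun}_B(B{\downarrow}a,B{\downarrow}b)$$
is an equivalence. The Yoneda lemma [RV-IV, 6.0.1] states that evaluation at $\mathrm{id}_a\colon1\to B{\downarrow}a$ is an equivalence
$$\mathrm{ev}\colon\mathsf{Fun}_B(B{\downarrow}a,B{\downarrow}b)\to\mathsf{Hom}_{\mathsf B}(a,b).$$

Evaluate the cylinder defining $m$ at $\mathrm{id}_a$. This gives a lift of $\mathsf{Hom}_{\mathsf B}(a,b)\times\Delta^1\to\mathsf B$ along the left fibration $a{\downarrow}\mathsf B\to\mathsf B$, starting at $\mathrm{id}_a$ and ending at $\mathrm{ev}\circ m$. Precomposition with $\min\colon\Delta^1\times\Delta^1\to\Delta^1$ gives a second lift with the same start, ending at the identity map. Hence $\mathrm{ev}\circ m\simeq\mathrm{id}$, and $m$ is an equivalence.

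For (ii), take $\mathcal K$ to be the $\infty$-cosmos of quasi-categories. By (i), $y$ is fully faithful and essentially surjective onto the nerve of the full subcategory spanned by the fibrations $B{\downarrow}a\twoheadrightarrow B$. It is therefore an equivalence onto that nerve. $\square$
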